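# Exact envelopes for critical Mandelbrot cascades under minimal hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mass that a critical cascade gives to small balls around a typical point. Buraczewski, Dyszewski and Kolesko proved an integral test for its upper envelope and a law of the iterated logarithm for its lower envelope, assuming finite variance and further moment conditions. We prove exact integral tests for both envelopes for every non-zero critical cascade with finite variance. We also allow infinite variance. In particular, we obtain an upper-envelope test and a law of the iterated logarithm for every classical critical Mandelbrot cascade, with no moment assumption. Finally, we prove an invariance principle for the logarithm of the mass that holds for almost every realisation of the cascade.

## 1. Introduction

### 1.1 Setting

Let $(V(x))_{x\in\mathbb T}$ be a branching random walk with law $\mathbb P$, started at $0$, with mean offspring number in $(1,\infty]$. Throughout we assume the boundary case
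$$\mathbb E\sum_{|x|=1}e^{-V(x)}=1,\qquad \mathbb E\sum_{|x|=1}V(x)e^{-V(x)}=0,$$
with absolute convergence. Under a law $\mathbf P$, let $S$ be the random walk whose step $X$ satisfies $\mathbf Eh(X)=\mathbb E\sum_{|x|=1}h(V(x))e^{-V(x)}$. It is centred and non-degenerate. Put
$$\sigma^2=\mathbf EX^2\in(0,\infty],\qquad \Lambda(\theta)=\log\mathbf Ee^{\theta X},\qquad \tau=\min\{n\ge1:S_n\ge0\}.$$
For $a\ge0$, let $R(a)$ be the expected number of strict descending ladder heights of $S$ in $[-a,0]$, counting time $0$. Set $R=0$ on $(-\infty,0)$.

Write $[x]$ for the set of rays through $x$. The critical cascade is the measure on $\partial\mathbb T$ given by
$$\mu[x]=e^{-V(x)}Z_x,\qquad Z=\lim_{n\to\infty}\sum_{|x|=n}R(V(x))e^{-V(x)},$$
where $Z_x$ is the variable $Z$ of the subtree rooted at $x$ (see Section 2.2). If $\sigma^2<\infty$, then $R(a)\sim ca$, so $Z$ is a multiple of the limit of the derivative martingale. In that case $\mu$ is the measure of [BDK] up to a constant factor, which affects none of our results.

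For a ray $\xi=(\xi_n)$, let
$$\ell_n=\ell_n(\xi)=-\log\mu[\xi_n].$$
A statement holds *for typical rays* if it holds $\mathbb P$-a.s. for $\mu$-a.e. $\xi$. We write $L_n=\log\log(n\vee16)$. The letters $c,C$ denote positive constants that may change from line to line.

### 1.2 Previous results

Let $W_1=\sum_{|x|=1}e^{-V(x)}$ and $\widetilde W_1=\sum_{|x|=1}V(x)^+e^{-V(x)}$. When $\sigma^2<\infty$, Aïdékon [A] and Chen [C] showed that $\mathbb P(\mu\neq0)>0$ if and only if
$$\mathbb E[W_1\log_+^2W_1]+\mathbb E[\widetilde W_1\log_+\widetilde W_1]<\infty.\tag{1}$$

Barral et al. [BKNSW] gave the first bounds on $\ell_n$, for lognormal cascades. To my knowledge, the best results are those of Buraczewski, Dyszewski and Kolesko [BDK]. They assume $\sigma^2<\infty$ and $\mathbb E[(W_1+\widetilde W_1)\log_+^p(W_1+\widetilde W_1)]<\infty$ for some $p>2$, and prove two statements for typical rays.

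* Let $\psi$ be $C^1$ and decreasing, with $t^{1/2-\delta}\psi(t)$ eventually increasing to infinity for some $\delta>1/p$. Then $\liminf \ell_n/(\sqrt n\psi(n))$ is $\infty$ or $0$ according as $\int^\infty\psi(t)\,dt/t$ converges or diverges.
* If also $\mathbf E|X|^{3+\varepsilon}<\infty$, then $\limsup\ell_n/\sqrt{2\sigma^2nL_n}=1$.

Related later work includes an integral criterion for the support of critical Liouville quantum gravity [BGL], and an integral test for the paths that carry the derivative martingale of branching Brownian motion [BCF]. Madaule [M] proved an invariance principle, in probability, for trajectories under the critical Gibbs measure. Boutaud and Maillard [BM] constructed the total mass $Z$ for stable walks under logarithmic moment conditions.

### 1.3 New results

We use three hypotheses.

* **(FV)** $\sigma^2<\infty$ and (1) holds. Equivalently, $\sigma^2<\infty$ and $\mu$ is not a.s. zero.
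* **(EM)** $\Lambda(\theta_0)<\infty$ for some $\theta_0>0$, and the truncated martingales (4) below are uniformly integrable.
* **(RV)** (EM) holds and $\Lambda$ is regularly varying at $0+$ with index $\alpha\in(1,2]$.

**Every classical critical cascade satisfies (EM)** (Lemma 6). By a classical critical cascade we mean the $d$-ary cascade with i.i.d. edge weights $\mathsf W/d$, where $\mathsf W\ge0$, $\mathbb E\mathsf W=1$ and $\mathbb E\mathsf W\log\mathsf W=\log d$. The degenerate case $\mathsf W\in\{0,d\}$ is excluded.

Under (FV), put
$$a_n=\sigma\sqrt n,\qquad \sigma_n^2=\mathbf E[X^2;|X|\le\sqrt n],\qquad b(n,\lambda)=\sigma_n\sqrt{2n\lambda}.$$
Under (EM), define $a_n$ (for large $n$) and $b$ by
$$n\Lambda(1/a_n)=1,\qquad b(n,\lambda)=\inf_{\theta>0}\frac{n\Lambda(\theta)+\lambda}{\theta}.$$
If both hypotheses hold, either set of definitions may be used.

**Theorem 1.** Assume (FV) or (EM). For typical rays, $\ell_n\to\infty$ and $\ell_n\sim\inf_{j\ge n}V(\xi_j)$.

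**Theorem 2 (upper envelope of the mass).** Let $f:\mathbb N\to(0,\infty)$ be nondecreasing. The following hold for typical rays.

(a) Under (FV) or (RV), $\liminf\ell_n/f(n)$ is $\infty$ or $0$ according as $\sum_n f(n)/(na_n)$ converges or diverges.

(b) Under (FV) or (EM), if $f(n)/n$ is nonincreasing, then $\liminf\ell_n/f(n)$ is $\infty$ or $0$ according as $\mathbf Ef(\tau)$ is finite or infinite.

**Theorem 3 (lower envelope of the mass).** The following hold for typical rays.

(a) Under (FV) or (EM), $\limsup\ell_n/b(n,L_n)=1$.

(b) Under (FV) or (RV), let $(\lambda_n)$ be positive and nondecreasing. Then $\mu[\xi_n]<e^{-b(n,\lambda_n)}$ holds finitely or infinitely often according as
$$\Sigma(\lambda)=\sum_n\frac{\sqrt{\lambda_n}}{n}\,e^{-\lambda_n}$$
converges or diverges.

Under (FV), let $Y$ be standard Brownian motion. Under (RV), let $Y$ be the stable Lévy process with $\mathbf Ee^{\theta Y_t}=e^{t\theta^\alpha}$ for $\theta\ge0$. Put $\overline Y_t=\sup_{s\le t}Y_s$.

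**Theorem 4 (quenched invariance principle).** Assume (FV) or (RV). Almost surely on $\{Z>0\}$, the law of $(\ell_{\lfloor nt\rfloor}/a_n)_{t\in[0,1]}$ under $\mu/Z$ converges weakly in $D[0,1]$ to the law of $\overline Y$.

In the finite variance case, both theorems of [BDK] therefore hold whenever the measure is non-zero, and their iterated logarithm law is sharpened to an exact test. For example, Theorem 3(b) gives
$$\limsup_{n\to\infty}\frac{\ell_n^2/(2n\sigma_n^2)-\log\log n}{\log\log\log n}=\frac32 .$$
To my knowledge, Theorems 3(b) and 4 are new even for the lognormal cascade.

Infinite variance produces different exponents. Take a classical critical cascade with $\mathbb P(\mathsf W>t)\sim c\,t^{-1}(\log t)^{-1-\alpha}$, where $1<\alpha<2$. Then $\mathbf P(X<-x)\sim(c/\alpha)x^{-\alpha}$, so $\Lambda(\theta)\sim c_1\theta^\alpha$ for some $c_1>0$. Theorem 3(a) reads
$$\limsup_{n\to\infty}\frac{\ell_n}{n^{1/\alpha}(\log\log n)^{1-1/\alpha}}=\alpha(\alpha-1)^{1/\alpha-1}c_1^{1/\alpha}.$$
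We do not treat the case in which $\sigma^2=\infty$ and $\Lambda\equiv\infty$ on $(0,\infty)$. That case requires infinite mean offspring.

**Method.** We apply Tanaka's decomposition of the conditioned walk ([T], see also [Bi, HKK]) to the ray together with all the subtrees attached to it. The rescaled mass is then exactly stationary along the future minima of the ray. Monotonicity of $\ell_n$ and the ergodic theorem replace the moment estimates of [BDK], in the spirit of a lemma of Lyons, Pemantle and Peres [LPP]. This compares $\ell_n$ with the running maximum of the *unconditioned* walk.

## 2. Preliminaries

### 2.1 The walk

We use standard fluctuation theory [F1, Chapters XII and XVIII] and regular variation [BGT]. We have $\mathbf E\tau=\infty$, $R(0)=1$ and $R(\infty)=\infty$. For $a,a'\ge0$,
$$R(a+a')\le R(a)+R(a'),\qquad \mathbf ER(a+X)=R(a);\tag{2}$$
see [T] for the last identity. In particular $R(a)\le C(1+a)$.

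Let $\mathbf P_\theta$ be the law under which each step is tilted by $e^{\theta X-\Lambda(\theta)}$. Under (FV) we put $\alpha=2$.

**Lemma 5.**

(i) Under (FV) or (EM), $m:=\mathbf ES_\tau\in(0,\infty)$. Under (EM), $S_\tau$ has an exponential moment.

(ii) Under (EM), $p_0:=\inf_n\mathbf P(S_n\ge0)>0$, and
$$c\le\Lambda''(\theta)\le C\Lambda''(s)\qquad(0<s\le\theta\le\theta_0/2).\tag{3}$$

(iii) Under (FV) or (RV), $a_n$ is regularly varying with index $1/\alpha$, and $a_n\ge c\sqrt n$. Moreover $\mathbf P(\tau>n)\sim c/a_n$ and $S_{\lfloor n\cdot\rfloor}/a_n\Rightarrow Y$.

*Proof.* The assertions under (FV) are classical, so assume (EM).

(i) By duality, $\mathbf P(S_\tau>x)=\int_{[0,\infty)}\mathbf P(X>x+y)\,R(dy)\le Ce^{-\theta_0x}$.

(ii) Let $X'$ be an independent copy of $X$. Then
$$2e^{2\Lambda(\theta)}\Lambda''(\theta)=\mathbf E[(X-X')^2e^{\theta(X+X')}].$$
On $(0,\theta_0/2]$ the right side is bounded away from $0$. The contribution of $\{X+X'\le0\}$ is nonincreasing in $\theta$. The contribution of $\{X+X'>0\}$ is bounded, because there $|X-X'|\le2(X^++X'^+)$. This proves (3).

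Integrating (3) twice gives $c\theta^2\le\Lambda(\theta)$ and $\Lambda(2\theta)\le C\Lambda(\theta)$ for small $\theta$. Hence $e^{S_n/a_n}$ has mean $e$ and bounded second moment. The Paley–Zygmund inequality gives $p_0>0$.

(iii) The claims about $a_n$ follow from its definition and $\Lambda(\theta)\ge c\theta^2$. Under $\mathbf P_\theta$ the drift is positive, so $\mathbf Ee^{\theta S_\tau-\Lambda(\theta)\tau}=\mathbf P_\theta(\tau<\infty)=1$. By dominated convergence,
$$1-\mathbf Ee^{-\Lambda(\theta)\tau}=\mathbf E[(e^{\theta S_\tau}-1)e^{-\Lambda(\theta)\tau}]\sim m\theta\qquad(\theta\downarrow0).$$
Karamata's Tauberian theorem now gives the tail of $\tau$. Finally, $\mathbf Ee^{\theta S_n/a_n}\to e^{\theta^\alpha}$ for all $\theta\ge0$, so $S_n/a_n\Rightarrow Y_1$. Skorokhod's theorem upgrades this to functional convergence. ∎

### 2.2 The measure

The construction follows [BK, BM]. Let $\underline V(x)$ be the minimum of $V$ along the path from the root to $x$, and let $\underline S_n=\min_{0\le j\le n}S_j$. Let $\mathcal F_n$ be generated by the first $n$ generations. By (2), for each $a\ge0$,
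$$D_n^a=\sum_{|x|=n}R(a+V(x))e^{-V(x)}\mathbf 1\{\underline V(x)\ge-a\}\tag{4}$$
is a nonnegative martingale. Call its limit $D^a$. Under (FV) these martingales are uniformly integrable ([A, Appendix A]; see also [C]). Under (EM) this is assumed, and the next lemma gives a sufficient condition.

**Lemma 6.** Suppose that
$$\mathbb E\sum_{x\ne y,\ |x|=|y|=1}(1+V(x)^+)(1+V(y)^+)e^{-V(x)-V(y)}<\infty .$$
Then each martingale (4) is bounded in $L^2$. In particular, every classical critical cascade satisfies (EM).

*Proof.* Let $h(s)=(1+a+s)^2e^{-s}$. Expand $(D_n^a)^2$ according to the most recent common ancestor, and use $R(u+v)\le C(1+u)(1+v^+)$ for $u\ge0$. This gives
$$\mathbb E(D_n^a)^2\le C\sum_{j\ge0}\mathbf E[h(S_j);\underline S_j\ge-a]=C\int_{[0,a]}R(dy)\int_{[0,\infty)}h(z-y)\,U(dz),$$
where $U$ is the renewal measure of the weak ascending ladder heights. The equality follows by splitting the path at its first minimum and using duality. The right side is finite because $\sup_zU[z,z+1]<\infty$.

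For a classical cascade, independence bounds the expectation in the hypothesis by $(1+\mathbf EX^+)^2$. Also $\Lambda(1)\le\log d$. ∎

From now on assume (FV) or (EM). Write $D_x^u$ for the variable $D^u$ of the subtree at $x$, and set
$$\mu^a[x]=\mathbf 1\{\underline V(x)\ge-a\}\,e^{-V(x)}D_x^{a+V(x)}.$$
By Fatou's lemma, $\mu^a[x]$ is at least the sum of $\mu^a[y]$ over the children $y$ of $x$. By uniform integrability and (2), both sides have the same conditional mean given $\mathcal F_{|x|}$. So they are a.s. equal, and $\mu^a$ extends to a measure on $\partial\mathbb T$.

In the boundary case $\sum_{|x|=n}e^{-V(x)}\to0$ a.s. [L]. Hence $\inf_{|x|=n}V(x)\to\infty$ and $\inf_{\mathbb T}V>-\infty$. Also $R(a+v)/R(v)\to1$ as $v\to\infty$, by (2). It follows that $Z$ exists and is finite, that $D^a\le Z$, and that $D^a=Z$ on $\{\inf V\ge-a\}$. Applying this in every subtree shows that $\mu$ is a measure and that
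$$\mu^a\le\mu,\qquad \mu^a=\mu\ \text{ on }\{\inf\nolimits_{\mathbb T}V\ge-a\}.\tag{5}$$

Define a probability measure on pairs (marked tree, ray) by
$$Q_a(d\omega,d\xi)=R(a)^{-1}\,\mathbb P(d\omega)\,\mu^a_\omega(d\xi).$$
By (5), **a property that holds $Q_a$-a.s. for every integer $a\ge0$ holds for typical rays.** The tree marginal of $Q_a$ is absolutely continuous with respect to $\mathbb P$. Together with (5), this shows that $(\ell_n)$ is $Q_a$-a.s. finite and nondecreasing.

## 3. Regeneration and proof of Theorem 1

Encode a pair (marked tree, ray) as a sequence of *steps* $\Xi_1,\Xi_2,\dots$. The step $\Xi_j$ records:

* the displacements of all children of $\xi_{j-1}$;
* which of these children is $\xi_j$;
* the entire subtrees, with their displacements, of all the other children.

Write $S_n=V(\xi_n)$ and $J_n=\inf_{j\ge n}S_j$. Let $\vartheta_n$ be the shift by $n$ steps.

Extend $\mathbf P$ so that the steps are i.i.d., with $\mathbf EF(\Xi_1)=\mathbb E\sum_{|x|=1}e^{-V(x)}F(\Xi(x))$. Here $\Xi(x)$ is the step whose distinguished child is $x$.

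The subtree at a vertex of generation $n$ is independent of the $n$ steps leading to that vertex. Also $\mathbb ED^u=R(u)$ for all $u\ge0$. Therefore, for $F=F(\Xi_1,\dots,\Xi_n)\ge0$,
$$Q_a[F]=R(a)^{-1}\,\mathbf E[F\,R(a+S_n);\,\underline S_n\ge-a].\tag{6}$$
In particular, given the first $n$ steps, the remaining steps have law $Q_{a+S_n}$.

Call $n$ a *cut time* if $S_j\ge S_n$ for all $j\ge n$.

**Lemma 7.**

(i) Under $Q_a$, the first cut time $g$ is finite and $-a\le S_g\le0$. The steps after $g$ have law $Q_0$. For every integer $t\ge0$,
$$Q_a(g>t)\le\mathbf P(\underline S_t\ge-a).\tag{7}$$

(ii) Under $Q_0$ there are infinitely many cut times $0=T_0<T_1<\cdots$. The blocks $(\Xi_j)_{T_{k-1}<j\le T_k}$, $k\ge1$, are i.i.d. With $H_k=S_{T_k}$, the sequence $(T_k,H_k)_{k\ge0}$ has the law of the weak ascending ladder process of $S$ under $\mathbf P$.

*Proof.* Let $F\ge0$ be a bounded function of the first $n$ steps. For $N\ge n$, (6) gives
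$$R(a)Q_a[F;\underline S_N\ge0]-Q_0[F]=\mathbf E\big[F\,(R(a+S_N)-R(S_N));\underline S_N\ge0\big].$$
By (2), the right side lies between $0$ and $\|F\|_\infty R(a)\mathbf P(\underline S_N\ge0)$, which tends to $0$. Thus $R(a)Q_a$, restricted to the event that $0$ is a cut time, equals $Q_0$. Applying this after time $n$, we obtain for all measurable $G\ge0$
$$Q_a[F\cdot G\circ\vartheta_n;\ n\text{ is a cut time}]=R(a)^{-1}\,\mathbf E[F;\underline S_n\ge-a]\;Q_0[G].\tag{8}$$

(i) We have $g=n$ exactly when $n$ is both a cut time and a strict descending ladder epoch. By (8),
$$Q_a(g=n)=R(a)^{-1}\,\mathbf P(n\text{ is a strict descending ladder epoch},\ S_n\ge-a).$$
These probabilities sum to $1$ by the definition of $R$. Formula (8) also identifies the law of the steps after $g$.

A ladder epoch $n>t$ with $S_n\ge-a$ can exist only if $\underline S_t\ge-a$. Given that one exists, the expected number of them is at most $R(a)$, by the strong Markov property. This proves (7).

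(ii) Under $Q_0$, we have $T_1=n$ exactly when $n$ is a cut time and $S_j>S_n$ for $0<j<n$. By (8),
$$Q_0[F\cdot G\circ\vartheta_n;T_1=n]=\mathbf E[F;\ S_n\ge0,\ S_j>S_n\text{ for }0<j<n]\;Q_0[G].$$
Reversing the order of the first $n$ steps preserves $\mathbf P$ and $S_n$. It turns the event on the right into $\{\tau=n\}$. So $(T_1,H_1)$ has the law of $(\tau,S_\tau)$, and in particular $T_1<\infty$. The steps after $T_1$ are independent of the first block and have law $Q_0$. Now iterate. ∎

Under $Q_0$, put
$$N_n=\max\{k:T_k\le n\},\qquad M_n=H_{N_n},\qquad \eta_k=\ell_{T_k}-H_k=-\log Z_{\xi_{T_k}}.$$
By Lemma 7(ii), **the process $(M_n)$ has the law of $(\max_{j\le n}S_j)_n$ under $\mathbf P$.** The variable $\eta_k$ is a fixed function of the blocks $k+1,k+2,\dots$. So it has the law of $\eta_0=\ell_0$ and is independent of the first $k$ blocks.

Under $Q_a$, a prime denotes a quantity computed from the steps after $g$. Then
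$$\ell_{g+n}=S_g+\ell_n',\qquad J_n=S_g+J'_{(n-g)^+}.\tag{9}$$

**Proof of Theorem 1.** Under $Q_0$, the increments
$$\ell_{T_{k+1}}-\ell_{T_k}=H_{k+1}-H_k+\eta_{k+1}-\eta_k$$
are nonnegative. They form a stationary ergodic sequence, being a factor of an i.i.d. sequence. By the ergodic theorem, $\ell_{T_k}/k$ converges a.s. to a constant in $[0,\infty]$.

On the other hand, $H_k/k\to m$ a.s. and $\eta_k/k\to0$ in probability. So the constant is $m$.

With $k=N_n$, we have $\ell_{T_k}\le\ell_n\le\ell_{T_{k+1}}$ and $H_k\le J_n\le H_{k+1}$. Therefore
$$\ell_n\sim J_n\sim M_n\sim mN_n\to\infty\qquad Q_0\text{-a.s.}\tag{10}$$
By (9), $\ell_n\sim J_n\to\infty$ under every $Q_a$. ∎

## 4. Proof of Theorem 2

Work under $Q_a$. The variables $\tau_k=T_k'-T_{k-1}'$ are i.i.d. copies of $\tau$. Put $t_k=g+T_k'$. By (9) and (10), $\ell_{t_k}\sim mk$.

*Divergence.* Suppose that $f$ is nondecreasing and $\mathbf Ef(\tau)=\infty$. The second Borel–Cantelli lemma gives $\limsup f(\tau_k)/k=\infty$. Since $t_k\ge\tau_k$, we get $\liminf\ell_{t_k}/f(t_k)=0$.

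*Convergence in (b).* Suppose that $\mathbf Ef(\tau)<\infty$ and $f(n)/n$ is nonincreasing. Then $f$ is subadditive. Also $f(n)=o(n)$, because $\mathbf E\tau=\infty$. For every integer $K\ge1$,
$$f(t_k)\le f(g+Kk)+\sum_{i\le k}f(\tau_i)\mathbf 1\{\tau_i>K\}.$$
Hence $\limsup f(t_k)/k\le\mathbf E[f(\tau);\tau>K]$. Letting $K\to\infty$ gives $f(t_k)=o(k)$. For $t_k\le n<t_{k+1}$ we then have $\ell_n/f(n)\ge\ell_{t_k}/f(t_{k+1})\to\infty$. This proves (b).

*Proof of (a).* By monotonicity and regular variation, the series in (a) converges if and only if $\sum_if(2^i)/a_{2^i}$ does. Since $1/\alpha\in(0,1)$, Lemma 5(iii) and Karamata's theorem give, for large $i$,
$$\mathbf P(2^i<\tau\le2^{i+1})\asymp\mathbf E\min(1,2^{-i}\tau)\asymp1/a_{2^i}.$$
If the series diverges, then $\mathbf Ef(\tau)=\infty$ and the divergence argument applies. If it converges, put
$$\tilde f(n)=\sum_{i\ge0}f(2^i)\min(1,2^{-i}n).$$
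Then $\mathbf E\tilde f(\tau)<\infty$ and $\tilde f\ge f/2$. Moreover $\tilde f$ is nondecreasing and $\tilde f(n)/n$ is nonincreasing. Apply (b) to $\tilde f$. ∎

## 5. A finer comparison with the maximum

An exact test for the lower envelope needs more precision than (10) provides. Put $r_n=\sqrt n/L_n$.

**Proposition 8.**

(i) $Q_0$-a.s., for all large $n$,
$$\ell_n\le M_n+r_n\quad\text{under (EM)},\qquad \ell_n\le\max\Big(M_n+r_n,\ \tfrac\sigma2\sqrt{nL_n}\Big)\quad\text{under (FV)}.$$

(ii) Let $(\beta_n)$ be nondecreasing, with $\limsup(S_n-\beta_n)=\infty$ $\mathbf P$-a.s. Then $\limsup(\ell_n-\beta_n)=\infty$ for typical rays.

*Proof.* (i) Put $\Delta_k=(H_{k+1}-H_k+\eta_{k+1})^+$. By monotonicity of $\ell$,
$$\ell_n\le M_n+\Delta_{N_n}.$$
The $\Delta_k$ are identically distributed, and $\Delta_k$ is independent of $T_k$.

We first show that $\Delta_0\in L^p$ whenever $H_1\in L^p$, for $p\ge1$. Consider
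$$\chi_k=e^{H_{k-1}}\big(\mu[\xi_{T_{k-1}}]-\mu[\xi_{T_k}]\big).$$
This is the rescaled mass of the subtrees recorded in block $k$, so it is a function of that block alone. The $\chi_k$ are thus i.i.d. They are not a.s. zero, since $\ell_n\to\infty$.

Choose $\varepsilon>0$ with $Q_0(\chi_1>\varepsilon)>0$, and let $\kappa=\min\{k:\chi_k>\varepsilon\}$. Then $\kappa$ is geometric and $\ell_0\le H_\kappa+\log(1/\varepsilon)$. The event $\{\kappa\ge k\}$ is independent of block $k$, so
$$\|H_\kappa\|_p\le\|H_1\|_p\sum_kQ_0(\kappa\ge k)^{1/p}<\infty.$$
Since $\eta_1$ has the law of $\ell_0$, the claim follows.

Under (EM), take $p=4$. Then $\Delta_k=o(k^{1/4})$ a.s., which suffices because $N_n\le n$.

Under (FV), take $p=1$. By (10) and the Hartman–Wintner law, there are deterministic constants $c,C$ such that, a.s., for every large $n$ with $\ell_n>\frac\sigma2\sqrt{nL_n}$, the index $k=N_n$ satisfies
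$$c\sqrt{nL_n}\le k\le C\sqrt{nL_n}.$$
For such $n$ we have $L_k\sim L_n$ and $T_k\le n\le C_1k^2/L_k$, with $C_1$ deterministic. By Lemma 5(iii),
$$Q_0(T_k\le C_1k^2/L_k)\le\mathbf P(\tau\le C_1k^2/L_k)^k\le e^{-c\sqrt{L_k}}\le CL_k^{-2}.$$
The sequence $u_k=k/L_k^2$ satisfies $u_k-u_{k-1}\sim L_k^{-2}$. By independence,
$$\sum_kQ_0(T_k\le C_1k^2/L_k,\ \Delta_k>u_k)\le C\sum_kL_k^{-2}Q_0(\Delta_0>u_k)\le C(1+Q_0[\Delta_0])<\infty.$$
By Borel–Cantelli, for the $n$ under consideration we eventually have $\Delta_k\le u_k\le C\sqrt n\,L_n^{-3/2}\le r_n$.

(ii) Fix $i\ge0$. Since $(S_{n+i}-S_i)_n$ is a copy of $S$ under $\mathbf P$, we have $\limsup(S_n-\beta_{n+i})=\infty$ $\mathbf P$-a.s. As $\beta$ is nondecreasing, the same holds along the weak ascending ladder epochs. By Lemma 7(ii), the indices
$$\kappa_j=\min\{k\ge j:H_k-\beta_{T_k+i}\ge j\}$$
are therefore finite $Q_0$-a.s.

They are stopping times for the sequence of blocks, so $\eta_{\kappa_j}$ has the law of $\eta_0$. Consequently
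$$\ell_{T_{\kappa_j}}-\beta_{T_{\kappa_j}+i}\ge j+\eta_{\kappa_j}\to\infty$$
in probability, and hence a.s. along a subsequence. Thus, $Q_0$-a.s., $\limsup(\ell_n-\beta_{n+i})=\infty$ for all $i$ simultaneously. Now use (9) with $i=g$. ∎

## 6. Proof of Theorem 3

Lemmas 9 and 10 concern only the walk and are of a classical type (compare [F2, P]). We prove the forms that we need.

### 6.1 The boundaries

Throughout this section $n$ is large and $\lambda\asymp L_n$. The function $b(n,\lambda)$ is nondecreasing in both arguments.

Under (EM), put
$$\Gamma(\theta)=\theta\Lambda'(\theta)-\Lambda(\theta)=\int_0^\theta s\Lambda''(s)\,ds.$$
By (3),
$$\Gamma(\theta)\ge c\,\theta^2\Lambda''(\theta)\ge c\,\theta^2.\tag{11}$$
Let $\theta=\theta(n,\lambda)$ solve $n\Gamma(\theta)=\lambda$. It tends to $0$ as $n\to\infty$. By convexity it attains the infimum defining $b$, and $b(n,\lambda)=n\Lambda'(\theta)$. Thus $\zeta=\theta(S_n-b(n,\lambda))$ is centred under $\mathbf P_\theta$. For every event $A$ determined by $S_1,\dots,S_n$,
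$$\mathbf P(A)=e^{-\lambda}\,\mathbf E_\theta[e^{-\zeta};A].\tag{12}$$

Under either (FV) or (EM),
$$b(n,\lambda+1)-b(n,\lambda)\ge c\sqrt{n/L_n}=c\,r_n\sqrt{L_n}.\tag{13}$$
This is immediate under (FV). Under (EM), the left side is at least $1/\theta(n,\lambda+1)$, and (11) applies.

### 6.2 The iterated logarithm

**Lemma 9.** Under (FV) or (EM), $\limsup_n\max_{j\le n}S_j/b(n,L_n)=1$ $\mathbf P$-a.s.

*Proof.* Under (FV) this is the Hartman–Wintner law. Assume (EM) and put $\beta_n=b(n,L_n)$. From the definition, $\beta_n\to\infty$ and
$$\beta_n\le\beta_{n'}\le(n'/n)\beta_n\qquad\text{for large }n\le n'.\tag{14}$$

For the upper bound, take $\theta=\theta(n,L_n)$. Doob's inequality and $\theta\beta_n\ge L_n$ give
$$\mathbf P\Big(\max_{j\le n}S_j>(1+\varepsilon)\beta_n\Big)\le e^{-L_n-\varepsilon\theta\beta_n}\le(\log n)^{-1-\varepsilon}.$$
Apply Borel–Cantelli along geometric sequences with ratio close to $1$, and use (14).

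For the lower bound, fix $\gamma\in(0,1)$ and let $\lambda=\gamma L_n$. By (11), $\mathbf E_\theta\zeta^2\le C\lambda$. Chebyshev's inequality and (12) give, for large $n$,
$$\mathbf P(|\zeta|\le\lambda^{2/3})\ge\tfrac12e^{-\lambda-\lambda^{2/3}}\ge1/\log n.$$
Since $\theta b(n,\lambda)\ge\lambda$ and $b(n,\lambda)\ge\gamma\beta_n$, it follows that $\mathbf P(S_n\ge\gamma^2\beta_n)\ge1/\log n$ for large $n$.

Let $K\ge2$ be an integer and $t_j=K^j$. By (14), the independent events
$$A_j=\{S_{t_j}-S_{t_{j-1}}\ge\gamma^2(1-1/K)\beta_{t_j}\}$$
satisfy $\sum\mathbf P(A_j)=\infty$. The event $B_j=\{S_{t_{j-1}}\ge0\}$ is independent of $(A_i)_{i\ge j}$ and has probability at least $p_0$. Decomposing according to the last $A_j$ that occurs,
$$\mathbf P\Big(\bigcup_{j=j_0}^{j_1}(A_j\cap B_j)\Big)\ge p_0\,\mathbf P\Big(\bigcup_{j=j_0}^{j_1}A_j\Big)\longrightarrow p_0\qquad(j_1\to\infty).$$
So $\limsup S_n/\beta_n\ge\gamma^2(1-1/K)$ with positive probability, and hence a.s. by the zero–one law. Let $\gamma\uparrow1$ and $K\to\infty$. ∎

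Theorem 3(a) now follows from Lemma 9, (9) and (10), because $b(n+1,L_{n+1})\sim b(n,L_n)$.

### 6.3 The integral test for the walk

Call a nondecreasing sequence $(\lambda_n)$ *admissible* if
$$0.9L_n-O(1)\le\lambda_n\le2L_n+O(1).$$
Finitely many initial terms are ignored. Adding a constant preserves admissibility and does not affect the convergence of $\Sigma(\lambda)$.

**Lemma 10.** Assume (FV) or (RV), and let $(\lambda_n)$ be admissible. Then, $\mathbf P$-a.s., $S_n>b(n,\lambda_n)$ holds finitely or infinitely often according as $\Sigma(\lambda)$ converges or diverges.

*Proof under (FV).* We use two published results. Let $G$ be a standard Gaussian random walk.

* By the Kolmogorov–Erdős–Feller test [F2], $G_n>\sqrt{2n\lambda_n}$ holds finitely or infinitely often, a.s., according as $\Sigma(\lambda)$ converges or diverges.
* By Dierickx and Einmahl [DE, Theorem 2.3(b),(c), in dimension one with $c_n=\sqrt n$], $S$ and $G$ can be coupled so that, a.s., for all large $n$,
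$$\max(|S_n|,\sigma|G_n|)\ge\tfrac43\sigma\sqrt{nL_n}\quad\Longrightarrow\quad|S_n-\sigma_nG_n|<2r_n.$$

Since $\sqrt{1.8}>4/3$ and $\sigma_n\to\sigma$, this coupling and (13) give, for all large $n$,
$$G_n>\sqrt{2n(\lambda_n+1)}\ \Longrightarrow\ S_n>b(n,\lambda_n)\ \Longrightarrow\ G_n>\sqrt{2n(\lambda_n-1)}.$$
The Gaussian test finishes the proof.

*Proof under (RV).*

**Step 1: local estimates.** The monotone density theorem gives $\theta\Lambda'(\theta)\sim\alpha\Lambda(\theta)$. By (3),
$$C\theta\Lambda''(\theta)\ge\Lambda'(2\theta)-\Lambda'(\theta)\ge c\Lambda'(\theta).$$
Together with (11), this shows that $\Gamma(\theta)\asymp\Lambda(\theta)\asymp\theta^2\Lambda''(\theta)$ as $\theta\downarrow0$. Splitting according to the sign of $X$, we also get
$$\mathbf E_\theta|X|^3\le C+C\theta^{-1}\mathbf E[X^2e^{\theta X/2}]\le C\theta^{-1}\Lambda''(\theta/2)\le C\theta^{-3}\Lambda(\theta).$$

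Take $\theta=\theta(n,\lambda)$, so that $n\Lambda(\theta)\asymp\lambda$. For $n/2\le u\le n$, the variable $\theta S_u$ has variance of order $\lambda$ under $\mathbf P_\theta$. By the Berry–Esseen theorem, its distribution function is within $C\lambda^{-1/2}$ of the Gaussian one with the same mean and variance. Hence, for a sufficiently large fixed $K$,
$$\sup_y\mathbf P_\theta(y\le\theta S_u\le y+K)\le C\lambda^{-1/2},\qquad \mathbf P_\theta(0<\zeta\le K)\ge c\lambda^{-1/2}.\tag{15}$$
By (12), summing over consecutive intervals of length $K$,
$$\mathbf P(0<\zeta\le K)\asymp\mathbf P(S_n\ge b(n,\lambda))\asymp\lambda^{-1/2}e^{-\lambda}.\tag{16}$$
Below we write $\theta_n=\theta(n,\lambda_n)$, $b_n=b(n,\lambda_n)$ and $w_n=L_n/n$.

**Step 2: convergence.** If $n\le n'\le n+n/L_n$, then $(n'-n)\Lambda(\theta_n)\le C_0$ for a constant $C_0$. Inserting $\theta_n$ in the infimum defining $b(n',\cdot)$ gives
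$$b_n\ge b(n',\lambda_n-C_0)\ge b(n',\lambda_{\lfloor n'/2\rfloor}-C_0)=:\hat b_{n'}.$$
The weights $w_{n'}$ over this range of $n'$ sum to at least $c$. Apply the strong Markov property at the first $n\ge n_0$ with $S_n>b_n$. This yields
$$c\,p_0\,\mathbf P(\exists n\ge n_0:S_n>b_n)\le\sum_{n'\ge n_0}w_{n'}\mathbf P(S_{n'}\ge\hat b_{n'}).$$
If $\Sigma(\lambda)<\infty$, then by (16) the right side tends to $0$ as $n_0\to\infty$.

**Step 3: divergence.** Suppose $\Sigma(\lambda)=\infty$, and let $A_n=\{0<\theta_n(S_n-b_n)\le K\}$. By (16), $\sum w_n\mathbf P(A_n)=\infty$. We bound $\mathbf P(A_{n'}\mid A_n)$ for $n'=n+u\ge n$.

First let $n'\le nL_n^4$, and put $\theta'=\theta(n',\lambda_n)\le\theta_n$. Inserting $\theta'$ in the infimum defining $b_n$ gives
$$b_{n'}-b_n\ge b(n',\lambda_n)-b(n,\lambda_n)\ge u\Lambda(\theta')/\theta'.$$
So on $A_n\cap A_{n'}$ we have $\theta'(S_{n'}-S_n)\ge u\Lambda(\theta')-K$. Moreover, since $\alpha>1$,
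$$\tfrac12\Lambda(\theta')-\Lambda(\theta'/2)\asymp\Lambda(\theta')\asymp L_n/n'.$$
Chernoff's bound with parameter $\theta'/2$ therefore gives
$$\mathbf P(A_{n'}\mid A_n)\le C\exp\big(-c(1-n/n')L_n\big).$$
Summing separately over $n'\le2n$ and $n'>2n$, we obtain
$$\sum_{n\le n'\le nL_n^4}w_{n'}\mathbf P(A_{n'}\mid A_n)\le C.\tag{17}$$

Now let $n'>nL_n^4$. Then
$$\frac{\Lambda(\theta_{n'})}{\Lambda(\theta_n)}\le C\frac{nL_{n'}}{n'L_n}\le C(n/n')^{3/4}.$$
Since $\alpha<3$, Potter's bounds give $\theta_{n'}/\theta_n\le C(n/n')^{1/4}\le C/L_n$. On $A_n$ we have $\theta_nS_n\le CL_n$, and therefore $\theta_{n'}S_n\le C$. Condition on $S_n$, tilt the remaining $u\ge n'/2$ steps by $\theta_{n'}$, and use (15). This gives
$$\mathbf P(A_{n'}\mid A_n)\le C\lambda_{n'}^{-1/2}e^{u\Lambda(\theta_{n'})-\theta_{n'}b_{n'}}\le C\lambda_{n'}^{-1/2}e^{-\lambda_{n'}}\le C\,\mathbf P(A_{n'}).\tag{18}$$

Let $U_N=\sum_{n=n_0}^Nw_n\mathbf 1_{A_n}$. By (17) and (18), $\mathbf EU_N^2\le C\,\mathbf EU_N+C(\mathbf EU_N)^2$, while $\mathbf EU_N\to\infty$. By the Paley–Zygmund inequality, infinitely many $A_n$ occur with positive probability. By the Hewitt–Savage law, this probability is $1$. ∎

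### 6.4 Proof of Theorem 3(b)

First let $(\lambda_n)$ be admissible.

Suppose $\Sigma(\lambda)<\infty$. Lemma 10 gives $S_n\le b(n,\lambda_n-1)$ eventually, $\mathbf P$-a.s. This boundary is nondecreasing and unbounded, so $M_n\le b(n,\lambda_n-1)$ eventually, $Q_0$-a.s. By Proposition 8(i) and (13), $\ell_n\le b(n,\lambda_n)$ eventually, $Q_0$-a.s. The same holds under every $Q_a$, by (9), monotonicity of the boundary and $S_g\le0$.

Suppose $\Sigma(\lambda)=\infty$. Lemma 10 applied to $\lambda_n+1$, together with (13), gives $\limsup(S_n-b(n,\lambda_n))=\infty$ $\mathbf P$-a.s. Now apply Proposition 8(ii).

For a general sequence, put $\tilde\lambda_n=\min(\max(\lambda_n,0.9L_n),2L_n)$, which is admissible. The series $\Sigma(\lambda)$ and $\Sigma(\tilde\lambda)$ converge or diverge together:

* If $\lambda_n<0.9L_n$ for infinitely many $n$, then at those $n$ both partial sums exceed $c(\log n)^{0.1}$. So both series diverge.
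* Otherwise, the two series eventually differ only at indices with $\lambda_n>2L_n$. These contribute a finite amount to each.

In the convergent case $\tilde\lambda_n\le\lambda_n$ eventually, and the claim follows.

In the divergent case $\ell_n>b(n,\tilde\lambda_n)$ infinitely often, while $\ell_n\le b(n,2L_n)$ eventually. At all large such times $\tilde\lambda_n<2L_n$, and hence $\tilde\lambda_n\ge\lambda_n$. So $\ell_n>b(n,\lambda_n)$ infinitely often. ∎

## 7. Proof of Theorem 4

Let $p=p(n)=\lfloor n^{1/10}\rfloor$, so that $p^4=o(a_n)$. Define
$$\widetilde J^n(t)=\big(J_{p\vee\lfloor nt\rfloor}-S_p\big)/a_n,\qquad t\in[0,1].$$
This process depends only on the steps after time $p$. Fix an integer $a\ge0$ and a Lipschitz function $F:D[0,1]\to[0,1]$.

**Step 1: averaged convergence, uniformly in the barrier.** For $u\ge0$, put
$$q_n(u)=Q_u\Big[F\big((J_{(\lfloor nt\rfloor-p)^+}/a_n)_{t\le1}\big)\Big].$$
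We claim that
$$\sup_{0\le u\le a+p^4}\big|q_n(u)-\mathbf EF(\overline Y)\big|\to0.\tag{19}$$
By (10) and Lemma 5(iii), $J_{\lfloor n\cdot\rfloor}/a_n\Rightarrow\overline Y$ under $Q_0$. The limit is continuous, because $Y$ has no positive jumps.

Under $Q_u$, (9) gives $J_{(j-p)^+}=S_g+J'_{(j-p-g)^+}$, where $J'$ has the law of $J$ under $Q_0$. Here $|S_g|\le a+p^4=o(a_n)$. By (7), for each $\varepsilon>0$,
$$Q_u(g>\varepsilon n)\le\mathbf P\big(\underline S_{\lfloor\varepsilon n\rfloor}\ge-a-p^4\big)\to0,$$
since $\inf_{t\le\varepsilon}Y_t<0$ a.s. The shifts in space and time are thus negligible, uniformly in $u$. This proves (19).

**Step 2: exceptional cylinders.** Since $\mathbf E(X^+)^2<\infty$, (6) gives
$$Q_a(S_k>k^4)\le Ck^{-4}\,\mathbf E(S_k^+)^2\le Ck^{-2}.$$
So $S_k\le k^4$ eventually, for typical rays. Put $\delta_k=\exp(-k^{1/3})$. By Theorem 2(a), $\mu[\xi_k]\le\delta_k$ eventually, for typical rays. By (5) and dominated convergence,
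$$\rho_k:=\mu^a\{\xi:\ \mu^a[\xi_k]>\delta_k\ \text{ or }\ V(\xi_k)>k^4\}\to0\qquad\mathbb P\text{-a.s.}$$
Also $0\le\rho_k\le D^a\in L^1$. Hunt's lemma (dominated convergence for conditional expectations along a filtration) gives $\mathbb E[\rho_k\mid\mathcal F_k]\to0$ a.s.

**Step 3: concentration.** For $|x|=p$, let $I_{n,x}=\int_{[x]}F(\widetilde J^n)\,d\mu^a$. Put
$$I_n=\sum_{|x|=p}I_{n,x},\qquad \hat I_n=\sum_{|x|=p}I_{n,x}\mathbf 1\{\mu^a[x]\le\delta_p\}.$$
Given $\mathcal F_p$, the summands of $\hat I_n$ are independent, and the square of each is at most $\delta_p\mu^a[x]$. Hence
$$\mathbb E\big(\hat I_n-\mathbb E[\hat I_n\mid\mathcal F_p]\big)^2\le\delta_{p(n)}R(a),$$
which is summable in $n$. Since $0\le I_n-\hat I_n\le\rho_p$, Step 2 gives $I_n-\mathbb E[I_n\mid\mathcal F_p]\to0$ a.s.

Let $v_x=\mathbb E[\mu^a[x]\mid\mathcal F_p]$. The branching property gives
$$\mathbb E[I_n\mid\mathcal F_p]=\sum_{|x|=p,\ \underline V(x)\ge-a}v_x\,q_n(a+V(x)).$$
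The weights $v_x$ sum to $D_p^a$, which tends to $D^a$. Those with $V(x)>p^4$ sum to at most $\mathbb E[\rho_p\mid\mathcal F_p]$, which tends to $0$. By (19),
$$I_n\to D^a\,\mathbf EF(\overline Y)\qquad\text{a.s.}$$
Let $F$ range over a countable convergence-determining family, and let $a$ range over the nonnegative integers. By (5), a.s. on $\{Z>0\}$, we have $\widetilde J^n\Rightarrow\overline Y$ under $\mu/Z$.

**Step 4: return to the mass.** For typical rays, $J_0\le J_p\le S_p\le p^4=o(a_n)$ eventually. By Theorem 1, also $\max_{j\le n}|\ell_j-J_j|=o(J_n)$. Hence
$$\sup_{t\le1}\big|\ell_{\lfloor nt\rfloor}/a_n-\widetilde J^n(t)\big|=o\big(1+\|\widetilde J^n\|_\infty\big).$$
By Step 3, $\|\widetilde J^n\|_\infty$ is tight under $\mu/Z$. So the left side tends to $0$ in $\mu/Z$-probability, and the theorem follows. ∎
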